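\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calR}{\mathcal{R}}

\title{Proportionality Without Completion:\\ The Price of Budget Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In participatory budgeting (PB), a community votes on which projects to fund from a fixed budget. The Method of Equal Shares has strong proportionality guarantees, but it underspends, and the usual remedy is to search for a larger virtual budget. This search is awkward because the method is not \emph{budget monotone}: more money can remove a project. We ask whether some other rule can be proportional at every budget while only ever adding projects.

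Exact proportionality is impossible. No budget monotone rule satisfies Extended Justified Representation (EJR) for cardinal utilities, or EJR up to any constant number of projects for cost utilities. Approximate proportionality is possible, and for cost utilities we determine the trade-off up to a logarithmic factor. For each $\eps>0$ we compute, in polynomial time, one ranking of the projects that serves all budgets. On average, the members of a group with a common unfunded project $p$ obtain utility at least $1-\eps$ times the group's share of the budget, minus $D\cdot\cost(p)$, where $D=O(\eps^{-1}\log(2/\eps))$. Every budget monotone rule needs $D\ge(1-\eps)^2/\eps$. For arbitrary additive utilities, a simpler ranking has proportionality degree $(1-\eps)\alpha-u_{\max}/\eps$. To our knowledge, earlier guarantees for rankings with arbitrary costs had leading coefficient $1/2$.
\end{abstract}

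\section{Introduction}

In a participatory budgeting election, residents are shown a list of projects with fixed costs, and their ballots determine which projects the city pays for. Funding the most popular projects first can hand the whole budget to a narrow majority. Proportional rules aim instead to let each like-minded group decide on a part of the budget that matches its size.

The best known such rule is the Method of Equal Shares (MES) \cite{PS20,PPS21}. It divides the budget among the voters and lets them buy projects jointly. It satisfies Extended Justified Representation (EJR) \cite{ABC17} when voters count their funded projects. It satisfies EJR up to one project (EJR1) for general additive utilities, including the \emph{cost utilities} that are used in practice.

MES often stops with much of the money unspent. It is therefore \emph{completed}: it is rerun with larger and larger virtual budgets, in the hope that some outcome uses the true budget well. Kraiczy, Robinson and Elkind \cite{KRE25} speed up this search for a variant called Exact Equal Shares (EES). They also show how badly it can behave. The outcome may exceed the true budget at one virtual budget and fit within it at a larger one, and for cost utilities there can be exponentially many outcomes.

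These difficulties have a common cause, namely that raising the budget can remove projects. A \emph{budget monotone} rule never does this. Its outcomes form a chain, so it has at most $m+1$ outcomes on $m$ projects, and there is nothing to search for. A city that receives extra funds can also extend its earlier decision without cancelling anything. This suggests a more basic question than how to complete MES:
\begin{center}
\emph{How much proportionality can a budget monotone rule provide?}
\end{center}

\subsection{Contribution}

We first show that the non-monotonicity of MES and EES is forced by the axioms they satisfy. No budget monotone rule satisfies EJR for cardinal utilities (Theorem~\ref{thm:cardlb}) or EJR1 for cost utilities (Corollary~\ref{cor:lb}).

Our main result measures the loss for cost utilities. We relax EJR by a multiplicative factor $1-\eps$ and an additive slack of $D$ projects (Definition~\ref{def:ejr}). Let $D^*(\eps)$ be the infimum of the slacks that budget monotone rules can achieve for a given $\eps$.

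\begin{theorem}\label{thm:main}
For cost utilities and every $\eps\in(0,1)$,
\[
\frac{(1-\eps)^2}{\eps}\;\le\;D^*(\eps)\;\le\;\frac{36}{\eps}\ln\frac{12}{\eps}.
\]
For rational $\eps$, the upper bound is attained by a polynomial-time rule. For $\eps=0$, no finite slack suffices.
\end{theorem}

The rule, \textsc{auto-save}, provides more than the relaxed axiom asks for (Theorem~\ref{thm:auto}). It bounds the \emph{average} utility of a group. It needs the group to share only one unfunded project, and the slack is measured in copies of that project, however large the other projects are. The last feature is the main difficulty, since a single ranking must then serve projects of all sizes at once.

If the slack may depend on the largest utility $u_{\max}$ in the election, a simpler rule works for all additive utilities. This rule, \textsc{fixed-save}, gives a cohesive group that can afford utility $\alpha$ an average utility of at least $(1-\eps)\alpha-u_{\max}/\eps$ (Theorem~\ref{thm:fixed}).

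Our impossibility results use unequal costs. We do not settle the well-known question of whether exact EJR is compatible with monotonicity when all costs are equal.

\subsection{Related Work}

Budget monotonicity is also called limit monotonicity \cite{TF19}. For unit costs it becomes committee monotonicity, whose compatibility with EJR is listed as an open problem by Lackner and Skowron \cite{LS23}. The two are compatible if every candidate has unlimited copies \cite{BGP24}. For ranked ballots, Aziz et al.\ \cite{ALP25} prove an incompatibility with a rank-based version of justified representation. Kraiczy and Elkind \cite{KE23} update an equal-shares outcome as the budget grows, but allow removals. Papasotiropoulos et al.\ \cite{BOS24} address underspending by letting voters overspend. For a single fixed budget, guarantees as strong as the core are now known \cite{BGP26,Sko26b}.

Proportional rankings were introduced by Skowron et al.\ \cite{SLB17}. The closest work to ours is Skowron's PropRank \cite{Sko26a}, which extends Phragm\'en's sequential rule to additive utilities and arbitrary costs. To our knowledge, the guarantees proved for it have leading coefficient $1/2$ and an additive loss in terms of $u_{\max}$. The coefficient $1/2$ also appears in the PB bounds of Filos-Ratsikas et al.\ \cite{FGK26} for MES and Phragm\'en's rule.

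Our rules build on these ideas. Continuous income comes from Phragm\'en's rule, and PropRank also limits what a voter pays for a project according to her utility for it. Skowron \cite{Sko21} analyses Phragm\'en's rule with a quadratic potential, as we do. Our voucher rounds are in the spirit of the Expanding Approvals Rule \cite{AL20}. Guarantees that require only one common unfunded project follow EJR+ \cite{BP23} and its additive versions \cite{Sko26c}. All proofs below are self-contained.

\section{Preliminaries}

\paragraph{Participatory Budgeting}
An \emph{election} $E(b)$ consists of voters $N=\{1,\dots,n\}$, a set $P$ of $m$ projects, positive costs $\cost(p)$, utilities $u_i(p)\ge0$, and a budget $b\ge0$. The input numbers are rational, and every project has positive utility for some voter. Costs and utilities extend additively to sets, and $u_{\max}=\max_{i,p}u_i(p)$. A \emph{rule} $\calR$ returns a set $W\subseteq P$ with $\cost(W)\le b$. We write $\ln^+z=\ln\max\{1,z\}$.

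\paragraph{Utility Models}
Utilities are \emph{uniform} if each voter $i$ approves a set $A_i\subseteq P$, and $u_i(p)$ equals a common value $u(p)$ for $p\in A_i$ and $0$ otherwise. The choice $u(p)=1$ gives \emph{cardinal utilities}, and $u(p)=\cost(p)$ gives \emph{cost utilities}.

\paragraph{Budget Monotonicity}
A rule is \emph{budget monotone} if $\calR(E(b))\subseteq\calR(E(b'))$ whenever $b\le b'$ and the two elections are otherwise identical. A ranking of $P$ that does not depend on $b$ defines such a rule: return the longest prefix of cost at most $b$. The money left over is then less than the cost of the next project, if there is one.

\paragraph{Proportionality}
For uniform utilities, a nonempty group $V\subseteq N$ is \emph{$T$-cohesive} if $T\subseteq\bigcap_{i\in V}A_i$ and $\cost(T)\le|V|b/n$.

\begin{definition}\label{def:ejr}
Let $\eps\in[0,1)$ and $D\ge0$. A set $W$ provides \emph{$(\eps,D)$-EJR} if, for every $T\not\subseteq W$ and every $T$-cohesive group $V$, some voter $i\in V$ has
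\[
u_i(W)+D\cdot\max_{p\in T\setminus W}u(p)\;\ge\;(1-\eps)\,u(T).
\]
A rule satisfies $(\eps,D)$-EJR if all its outcomes provide it.
\end{definition}

Thus EJR is $(0,0)$-EJR. EJR1, as defined in \cite{KRE25}, is $(0,1)$-EJR. Versions of EJR1 with a strict inequality are stronger, so our lower bounds cover them too.

\section{Saving Rules}\label{sec:saving}

\paragraph{Description}
Both of our rules run the following process, which does not look at the budget. Time starts at $0$ with $W=\varnothing$. Each voter $i$ has a wallet whose balance $x_i$ starts at $0$ and grows at rate $1$. For each $p\notin W$ she \emph{bids}
\[
\theta_i(p,W)\cdot x_i .
\]
Here $\theta_i(p,W)\in[0,1]$ is positive exactly when $u_i(p)>0$, and it does not increase as $W$ grows. As soon as the bids for some project sum to its cost, that project is added to $W$ and each voter pays her bid. Ties are handled one project at a time in a fixed order, with bids recomputed after each purchase. Our second rule also adds some projects that are not paid from the wallets.

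Every project is eventually bought, and the ranking is the order of purchase. We write $W_t$ for the set bought up to and including time $t$.

\begin{lemma}\label{lem:inv}
At every moment, the bids for each unbought project $p$ sum to at most $\cost(p)$. The projects paid from the wallets by time $t$ cost at most $nt$ in total.
\end{lemma}
\begin{proof}
Bids start at $0$ and grow continuously between purchases. A purchase never increases a bid, since neither $x_i$ nor $\theta_i(p,W)$ increases. So the sum of bids for $p$ cannot pass $\cost(p)$ while $p$ is unbought. The payments for a project bought from the wallets equal its cost, and the total income by time $t$ is $nt$.
\end{proof}

\paragraph{Fast Implementation}
If nothing else happens, project $p$ becomes affordable after a delay of
\[
\Big(\cost(p)-\sum_i\theta_i(p,W)\,x_i\Big)\Big/\sum_i\theta_i(p,W).
\]
Hence the next purchase is found with $O(mn)$ arithmetic operations, and the ranking with $O(m^2n)$. In both rules the fractions $\theta_i(p,W)$ have polynomial bit length and do not depend on the balances. Each purchase therefore multiplies a common denominator of the clock and the balances by an integer of polynomial bit length. So all numbers have polynomial size.

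\section{A Budget Monotone Rule for Cardinal Utilities}\label{sec:card}

\paragraph{Intuition}
In Phragm\'en's rule, voters empty their wallets at each purchase. A voter's typical balance can then be half of what she pays. A good project may go unfunded merely because its supporters are never rich at the same time. If voters pay only a small fraction of their balances, their bids stay nearly constant. The drawback is that some money stays in the wallets.

\paragraph{Description of the algorithm}
For $\eps\in(0,1]$, the rule \textsc{fixed-save} is the process of Section~\ref{sec:saving} with
\[
\theta_i(p,W)=u_i(p)/L,\qquad\text{where } L=u_{\max}/\eps .
\]
For cardinal utilities, each supporter bids an $\eps$ fraction of her balance. The case $\eps=1$ is Phragm\'en's rule.

\begin{example}\label{ex:two}
There are two voters with cardinal utilities. Project $p_1$ costs $4$ and is approved by voter $1$. Project $p_2$ costs $6$ and is approved by voter $2$. Projects $p_3$ and $p_4$ cost $9$ each and are approved by both.

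With $\eps=1$, project $p_1$ is bought at time $4$ and $p_2$ at time $6$, so the ranking is $p_1,p_2,p_3,p_4$. With $\eps=1/2$, project $p_1$ is bought at time $8$, leaving balances $(4,8)$. At time $11$ the balances are $(7,11)$ and $p_3$ is bought. The ranking is $p_1,p_3,p_4,p_2$.
\end{example}

\subsection{Correctness}

By Lemma~\ref{lem:inv}, the outcome for budget $b$ contains $W_{b/n}$. The following guarantee holds for every set that contains $W_{b/n}$, and for arbitrary additive utilities.

\begin{theorem}\label{thm:fixed}
Run \textsc{fixed-save} and let $W\supseteq W_{b/n}$. Let $V\subseteq N$ be nonempty, let $T\subseteq P$ satisfy $\cost(T)\le|V|b/n$, and put $\alpha(p)=\min_{i\in V}u_i(p)$. Then
\[
\frac1{|V|}\sum_{i\in V}u_i(W)\;\ge\;(1-\eps)\sum_{p\in T}\alpha(p)-\frac{u_{\max}}{\eps}.
\]
In particular, for cardinal utilities and $\eps<1$, the rule satisfies $(\eps,1/\eps)$-EJR.
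\end{theorem}
\begin{proof}
Let $s=|V|$ and $t=b/n$, and extend $\alpha$ additively. We may assume $\alpha(T\setminus W)>0$, as otherwise the claim is immediate. Let
\[
\rho=\max_{p\in T\setminus W}\alpha(p)/\cost(p),
\]
and let $\bar x$ be the average balance in $V$. Applying Lemma~\ref{lem:inv} to a project that attains $\rho$ gives $\bar x\le M:=L/(s\rho)$ throughout $[0,t]$.

Consider the potential $\Psi=\sum_{i\in V}(x_i-\bar x)^2$. Income does not change it. When a project $p$ is bought, let $a=\alpha(p)$ if $p\in T$ and $a=0$ otherwise. For $i\in V$, put $w_i=u_i(p)-a\ge0$ and $e_i=x_iw_i/L$. With $g=1-a/L$, the new balance of voter $i$ is $gx_i-e_i$. Since the mean minimizes the sum of squared deviations, the new potential is at most
\begin{align*}
\sum_{i\in V}\big(g(x_i-\bar x)-e_i\big)^2
&=g^2\Psi-\sum_{i\in V}e_ix_i\Big(2g-\frac{w_i}{L}\Big)+2g\bar x\sum_{i\in V}e_i\\
&\le\Psi-2(1-\eps)\sum_{i\in V}e_ix_i+2M\sum_{i\in V}e_i .
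\end{align*}
Here we used $2a+w_i\le2u_i(p)\le2\eps L$.

In the rest of the proof, unmarked sums range over all purchases up to time $t$ and all $i\in V$. Let $Y=\sum e_i$ and $\Omega=\sum w_i$. The potential starts at $0$ and is nonnegative, so $(1-\eps)\sum e_ix_i\le MY$. The Cauchy--Schwarz inequality gives $Y^2\le(\sum e_ix_i)\,\Omega/L$. Together these yield
\begin{equation}\label{eq:omega}
\Omega\;\ge\;(1-\eps)\,LY/M\;=\;(1-\eps)\,s\rho\,Y .
\end{equation}

The income of $V$ is $st\ge\cost(T)$. At most $sM=L/\rho$ of it remains in the wallets. Each payment has the form $x_ia/L+e_i$, and the terms $x_ia/L$ add up to at most $\cost(T\cap W)$. Hence $Y\ge\cost(T\setminus W)-L/\rho$. By the choice of $\rho$, this gives $\rho Y\ge\alpha(T\setminus W)-L$.

Finally, $\sum_{i\in V}u_i(W)\ge s\,\alpha(T\cap W)+\Omega$. By \eqref{eq:omega}, the average utility is at least
\[
\alpha(T\cap W)+(1-\eps)\big(\alpha(T\setminus W)-L\big)\;\ge\;(1-\eps)\alpha(T)-L.\qedhere
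\]
\end{proof}

\subsection{Exact EJR Is Out of Reach}

\begin{theorem}\label{thm:cardlb}
For cardinal utilities, no budget monotone rule satisfies EJR, even with two voters and four projects.
\end{theorem}
\begin{proof}
Suppose that such a rule exists, and apply it to Example~\ref{ex:two}.

For $b=8$, voter $1$ is $\{p_1\}$-cohesive. The only project she approves that fits the budget is $p_1$, so it is selected.

For $b=12$, voter $2$ is $\{p_2\}$-cohesive. The outcome contains $p_1$, and adding $p_3$ or $p_4$ would cost $13$. So $p_2$ is selected.

For $b=18$, the outcome contains $p_1$ and $p_2$, and a third project would bring the cost to $19$. Both voters thus have utility $1$. But together they are $\{p_3,p_4\}$-cohesive, which contradicts EJR.
\end{proof}

\section{From Cardinal to Cost Utilities}\label{sec:cost}

For cost utilities, $u_{\max}$ is the cost of the most expensive project. Theorem~\ref{thm:fixed} then says nothing about a small neighborhood in an election that also contains a city-wide project. We now remove the dependence on $u_{\max}$.

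\paragraph{Intuition}
The scale $L$ should be large compared with the projects a group wants, and small compared with the utility it deserves. No single value suits every group, so each voter sets her scale from the utility she already has. Our analysis of these bids works for a project only once the voter has about as much utility as that project would give her. Occasional rounds of \emph{vouchers} bring most supporters to that point early.

\paragraph{Description of the algorithm}
Fix $\eps\in(0,1)$ and put $\delta=\eps/6$. The rule \textsc{auto-save} is the process of Section~\ref{sec:saving} with
\[
\theta_i(p,W)=\frac{u_i(p)}{u_i(p)+\delta\,u_i(W)}\quad\text{if }u_i(p)>0,
\]
and $\theta_i(p,W)=0$ otherwise. In addition, at each time $t=2^j$ with $j\in\mathbb Z$, after any wallet purchases at that time, it runs a \emph{voucher round}:
\begin{enumerate}
\item Every voter receives one voucher worth $\delta t$.
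\item A pair $(p,v)$ with $p\notin W$ and $v>0$ is \emph{eligible} if at least $\cost(p)/(\delta t)$ voters have an unused voucher and $u_i(p)\ge v$.
\item While some pair is eligible, take one with the largest $v$, add $p$ to $W$, and mark the vouchers of all these voters as used.
\item The remaining vouchers expire.
\end{enumerate}
Voucher rounds do not change the balances. The values of a voter's vouchers up to time $t$ sum to at most $2\delta t$. With Lemma~\ref{lem:inv}, this gives
\begin{equation}\label{eq:spend}
\cost(W_t)\le(1+2\delta)\,nt .
\end{equation}

\subsection{Time Complexity and Correctness}

Let $c_{\min}$ and $c_{\max}$ be the smallest and the largest cost. Rounds with $n\delta t<c_{\min}$ buy nothing. Once $\delta t\ge c_{\max}$, every round buys a project until none is left. So only $m+O(\log(2nc_{\max}/c_{\min}))$ rounds need to be simulated. After sorting the voters by utility once for each project, the best eligible pair is found in $O(mn)$ steps. Hence \textsc{auto-save} runs in polynomial time.

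\begin{lemma}\label{lem:voucher}
Let $t>0$, $p\notin W_t$ and $v>0$. Fewer than $2\cost(p)/(\delta t)$ voters satisfy $u_i(p)\ge v>u_i(W_t)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of these voters, and suppose $|U|\ge2\cost(p)/(\delta t)$. Consider the round at the time $2^j\in(t/2,t]$. As long as no member of $U$ has used her voucher, $(p,v)$ is eligible. Since $p$ is not bought, some member of $U$ uses her voucher before the round ends. The first purchase in which this happens has threshold at least $v$. That member gains utility at least $v$, which contradicts the definition of $U$.
\end{proof}

The next lemma concerns a single voter. It shows that if she ends with little utility, then she has made high bids for a long time.

\begin{lemma}\label{lem:bids}
Let $t>0$ and $W\supseteq W_t$, and let $p\notin W$ satisfy $u_i(p)\ge v>0$. Let $\beta_i(t')$ be the bid of voter $i$ for $p$ at time $t'$. Let $\tau_i$ be the length of the interval $\{t'\in[0,t]:u_i(W_{t'})<v\}$. Then, for every $\pi>0$,
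\[
\frac1v\int_0^t\beta_i(t')\,dt'\;\ge\;2\pi(t-\tau_i)-\pi^2H_i,
\]
where
\[
H_i=(1+2\delta)\,u_i(W)+2v+\frac v\delta\ln^+\frac{u_i(W)}{v}.
\]
\end{lemma}
\begin{proof}
Write $x$ for the current balance of voter $i$ and $u$ for her current utility. Define
\[
\Phi=\frac{x^2}{2(v+\delta u)} .
\]
Between purchases, $\Phi$ grows at rate $x/(v+\delta u)$. This rate is at most $\beta_i/v$, because $u_i(p)\ge v$ and the function $w\mapsto w/(w+\delta u)$ is nondecreasing. No purchase of either kind increases $\Phi$. Since $\Phi$ starts at $0$,
\begin{equation}\label{eq:drops}
\frac1v\int_0^t\beta_i(t')\,dt'\;\ge\;\Phi(t)+(\text{sum of the drops of $\Phi$ at purchases up to time $t$}).
\end{equation}

Call a wallet purchase \emph{regular} if it gives voter $i$ utility $w>0$ and she has $u\ge v$ just before it. She then pays $y=xw/(w+\delta u)$, and
\[
x^2-(x-y)^2=y^2\,\frac{w+2\delta u}{w}.
\]
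The increase in her utility only lowers $\Phi$ further. So $\Phi$ drops by at least $y^2/h$, where
\[
h=\frac{2w(v+\delta u)}{w+2\delta u}
\;\le\;w+\frac{2vw}{w+2\delta u}
\;\le\;w+\frac v\delta\cdot\frac{2w}{w+2u}
\;\le\;w+\frac v\delta\ln\frac{u+w}{u}.
\]
The last step is the inequality $\ln(1+z)\ge2z/(z+2)$ for $z\ge0$.

The intervals $(u,u+w]$ of the regular purchases are disjoint and lie in $[v,u_i(W)]$. Hence their values of $h$ sum to at most $u_i(W)+(v/\delta)\ln^+(u_i(W)/v)$.

The term $\Phi(t)$ also has the form $y^2/h$, with $y$ the final balance and $h\le2v+2\delta u_i(W)$. Thus the right-hand side of \eqref{eq:drops} is at least a sum of terms $y^2/h$ with $\sum h\le H_i$.

All other payments of voter $i$ are made by time $\tau_i$, so they total at most $\tau_i$. Therefore $\sum y\ge t-\tau_i$. Applying $y^2/h\ge2\pi y-\pi^2h$ to each term completes the proof.
\end{proof}

By \eqref{eq:spend}, the outcome for budget $b$ contains $W_t$ for $t=b/((1+2\delta)n)$. We again state the guarantee for all supersets of this set and for arbitrary additive utilities.

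\begin{theorem}\label{thm:auto}
Run \textsc{auto-save} and let $W\supseteq W_t$, where $t=b/((1+2\delta)n)$. Let $p\notin W$, and let $V$ be a nonempty group with $u_i(p)\ge v>0$ for all $i\in V$. Then
\[
\frac1{|V|}\sum_{i\in V}u_i(W)\;\ge\;(1-\eps)\,\frac{v}{\cost(p)}\cdot\frac{|V|\,b}{n}\;-\;v\cdot\frac{36}{\eps}\ln\frac{12}{\eps}.
\]
\end{theorem}
\begin{proof}
We may assume $b>0$. Put $s=|V|$, $C=\cost(p)$ and $\ell=st/C$, and let $\bar u$ be the average utility in $V$. By Lemma~\ref{lem:inv},
\[
\sum_{i\in V}\int_0^t\beta_i(t')\,dt'\le Ct .
\]
Sum Lemma~\ref{lem:bids} over $i\in V$ with $\pi=C/(sv)$. Since $Ct/v=\pi st$, we get
\[
\pi st\ge2\pi\Big(st-\sum_{i\in V}\tau_i\Big)-\pi^2\sum_{i\in V}H_i .
\]
This rearranges to
\begin{equation}\label{eq:H}
\frac1s\sum_{i\in V}H_i\;\ge\;v\Big(\ell-\frac2C\sum_{i\in V}\tau_i\Big).
\end{equation}
Lemma~\ref{lem:voucher} bounds the number of members whose utility is below $v$ at each time, so
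\[
\sum_{i\in V}\tau_i\;\le\;\int_0^t\min\Big\{s,\frac{2C}{\delta t'}\Big\}\,dt'\;\le\;\frac{2C}{\delta}\Big(1+\ln^+\frac{\delta\ell}{2}\Big).
\]

It remains to remove the logarithms. For $z\ge0$ and $0<\gamma\le1/e$ we have
\begin{equation}\label{eq:log}
1+\ln^+z\;\le\;\gamma z+\ln(1/\gamma).
\end{equation}
For $z\ge1$ this is $\ln(\gamma z)\le\gamma z-1$, and for $z<1$ it follows from $\ln(1/\gamma)\ge1$.

Applying \eqref{eq:log} with $\gamma=\delta/2$ and $z=\delta\ell/2$ gives
\[
\frac2C\sum_{i\in V}\tau_i\le\delta\ell+\frac4\delta\ln\frac2\delta .
\]
Applying it with $\gamma=\delta^2$ and $z=u_i(W)/v$, and using $2\le1/\delta$, gives
\[
H_i\le(1+3\delta)\,u_i(W)+\frac{2v}{\delta}\ln\frac1\delta .
\]
Substituting both bounds into \eqref{eq:H} yields
\[
(1+3\delta)\,\bar u\;\ge\;(1-\delta)\,v\ell-\frac{6v}{\delta}\ln\frac2\delta .
\]
The theorem follows from $\ell=sb/((1+2\delta)nC)$, from $\delta=\eps/6$, and from
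\[
\frac{1-\delta}{(1+2\delta)(1+3\delta)}\ge1-6\delta.\qedhere
\]
\end{proof}

For cost utilities, let $V$ be $T$-cohesive, let $p$ be any project in $T\setminus W$, and take $v=\cost(p)$. Since $|V|b/n\ge\cost(T)$, Theorem~\ref{thm:auto} gives the upper bound in Theorem~\ref{thm:main}.

\subsection{Lower Bound on the Number of Excused Projects}

The rule \textsc{auto-save} deliberately holds money back. We now show that every budget monotone rule has to do so. If it keeps pace with the demand for small projects, it never has enough spare money for a large one.

\begin{theorem}\label{thm:lb}
Suppose that a budget monotone rule satisfies both $(\eps,D)$-EJR and $(\eps',D')$-EJR for cost utilities. Let $q=\lfloor D'/(1-\eps')\rfloor+1$. Then $\eps\ge1/q$.
\end{theorem}
\begin{proof}
Suppose $\eps q<1$. Since $(1-\eps')q>D'$, we can choose positive integers $n$ and $K$ with
\begin{equation}\label{eq:choice}
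q/n+D'<(1-\eps')q\qquad\text{and}\qquad(1-\eps q)K>D+1 .
\end{equation}
The election has $n$ voters. There are $q$ \emph{shared} projects of cost $nK$, which everyone approves. Each voter also has $qK$ \emph{private} projects of cost $1$, which only she approves. For $k=0,\dots,qK$, let $X_k$ be the outcome for budget $nk$.

We claim that $X_{qK}$ contains a shared project. At this budget, $N$ is cohesive for the set of all shared projects. If none of them were selected, every voter would have utility at most $qK$. By \eqref{eq:choice},
\[
qK+D'nK<(1-\eps')\,qnK,
\]
so $(\eps',D')$-EJR would fail.

Let $k$ be the smallest index such that $X_k$ contains a shared project. Then $k\ge1$, and $X_{k-1}$ consists of private projects. At budget $n(k-1)$, each voter on her own is cohesive for $k-1$ of her private projects. By $(\eps,D)$-EJR, the set $X_{k-1}$ contains at least $(1-\eps)(k-1)-D$ private projects of each voter.

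By budget monotonicity, $X_k$ contains all of these as well as a shared project. Hence
\[
nk\;\ge\;nK+n\big((1-\eps)(k-1)-D\big).
\]
It follows that $K\le\eps k+1+D\le\eps qK+1+D$, which contradicts \eqref{eq:choice}.
\end{proof}

\begin{corollary}\label{cor:lb}
Consider a budget monotone rule and cost utilities.
\begin{enumerate}
\item The rule violates $(0,D)$-EJR for every $D$. In particular, it violates EJR1.
\item If it satisfies $(\eps,D)$-EJR, then $D\ge(1-\eps)^2/\eps$. If moreover $D=1$, then $\eps\ge1/2$.
\item There is an $\eps>0$ such that the rule violates $(\eps,D)$-EJR for every $D$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first two claims, take $(\eps',D')=(\eps,D)$ in Theorem~\ref{thm:lb}. Then $\eps>0$ and $1/\eps\le q\le D/(1-\eps)+1$. If $D=1$ and $\eps<1/2$, then $q=2$, which is a contradiction.

For the third claim, we may assume that the rule satisfies $(\eps',D')$-EJR for some pair $(\eps',D')$. Then any positive $\eps<1/q$ works.
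\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The third claim also shows that no single rule achieves the guarantee of Theorem~\ref{thm:auto} for all $\eps$ at once.

\begin{remark}
Skowron \cite{Sko26a} asks less of a ranking: each prefix is tested only at the budget equal to its own cost. For cost utilities, $(0,D)$-EJR is impossible even in this sense.

Let $q=\lfloor D\rfloor+1$, and take integers $r>2q/(q-D)$ and $K>4D+4$. There are $2r$ voters, split into two halves of equal size. Each half has $q$ shared projects of cost $C=rK$, approved by exactly that half. Each voter has $2qK$ private projects of cost $1$.

Suppose first that the first $2qC$ projects of the ranking are private. At that prefix each half is cohesive for its shared projects. Since $2qK+DC<qC$, the axiom fails.

Otherwise, the first shared project follows a prefix of cost $b<2qC$. Say it belongs to the first half. At that prefix, the axiom gives every voter utility at least $b/(2r)-D-1$. So some voter in the second half has utility at most $b/(2r)+D+1$. Her utility is unchanged at the next prefix, where she needs at least $(b+C)/(2r)-D-1$. This forces $K\le4D+4$, a contradiction.
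\end{remark}

\section{Conclusions}

The search for a virtual budget is awkward because Equal Shares is not budget monotone. We have shown that every rule with the same proportionality guarantees shares this defect. Giving up an $\eps$ fraction of the guarantee and a bounded number of projects removes it. One polynomial-time run then ranks the projects for all budgets, and for cost utilities the number of excused projects is optimal up to a factor $O(\log(2/\eps))$. Our guarantees also survive any use of the leftover money, although filling the budget in this way may give up monotonicity.

We have not optimized the constants or tested the rules on real elections. The additive term in Theorem~\ref{thm:auto} is too large to give a useful guarantee in small elections.

\paragraph{Open Problems}
We do not know whether the logarithm in Theorem~\ref{thm:main} is needed. For general additive utilities, it is open whether $u_{\max}$ in Theorem~\ref{thm:fixed} can be replaced by the largest utility within $T$, with a slack that still depends only on $\eps$. Most importantly, our counterexamples rely on large projects that can substitute for several small ones. Whether exact EJR is compatible with committee monotonicity for unit costs remains open.

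\end{document}
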